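\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hh}{\widehat{H}}

\title{$F$-purity of isolated wild quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

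\begin{document}
\maketitle

\begin{abstract}
We determine, in every dimension and every characteristic $p>0$, when the quotient of a smooth germ by an automorphism of order $p$ with an isolated fixed point is $F$-pure. The length of the fixed scheme has an explicit lower bound in terms of the Jordan type of the linear part, and $F$-purity is equivalent to equality. We deduce that there are only finitely many such singularities for each dimension and each $p$, that they correspond bijectively to certain weighted homogeneous vector fields, and that they are canonical. We list them completely for $p=2,3$. For $p\geq 5$, we show that there is a unique one of smallest dimension, which comes from the moduli space $M_{0,p}$. The main tool is a canonical weight filtration attached to a non-linear automorphism of order $p$.
\end{abstract}

\tableofcontents

\section{Introduction}

The quotient of a smooth variety by a finite group has mild singularities as long as the order of the group is invertible, because the action can then be linearised. For the group $\Z/p$ in characteristic $p$, linearisation is no longer available. In particular, a linear action of $\Z/p$ always fixes a line, so an action with an isolated fixed point is never linear. The study of such actions begins with the following result of Artin, see \cite{Artin1}:

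\begin{thm}
Let $k$ be algebraically closed of characteristic $2$. The ring of invariants of an involution of $k[[x,y]]$ with an isolated fixed point has the form
\[
k[[u,v,z]]/(z^2+abz+a^2v+b^2u)
\]
for a system of parameters $a,b$ of $k[[u,v]]$.
\end{thm}

Recall that a ring of characteristic $p$ is \emph{$F$-pure} if its Frobenius is a pure map. For the rings considered here, this means that Frobenius splits. By Fedder's criterion, a member of Artin's infinite family is $F$-pure exactly if $a$ and $b$ generate the maximal ideal, and it is then the rational double point $D_4^1$. The double points $E_6^1$ for $p=3$ and $E_8^1$ for $p=5$ are $F$-pure quotients by $\Z/p$ as well, see \cite{Artin2}. The same three singularities appear on wild quotients of ordinary K3 surfaces, see \cite{DK} and \cite{Matsumoto}.

This leads to the problem of deciding which isolated $\Z/p$-quotient singularities are $F$-pure. For surfaces, one can use the work of Artin and Peskin \cite{Peskin} together with Hara's classification \cite{Hara}. In higher dimension, the linear actions are well understood, see for example \cite{Yasuda1}, \cite{PRY} and \cite{FanLi}. For non-linear ones, the results we know of concern special classes, such as the moderately ramified actions of Lorenzini--Schr\"oer \cite{LS} and Totaro's terminal threefolds \cite{Totaro}. The parallel question for the singularities of the minimal model program is posed by Yasuda in \cite[\S 3]{Yasuda2}, where he asks for numerical invariants that decide it in the non-linear case.

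We solve the problem for $F$-purity in all dimensions and characteristics. Let $k$ be an algebraically closed field of characteristic $p$, let $g$ be a $k$-automorphism of order $p$ of $R=k[[x_1,\dots,x_n]]$ and put $G=\langle g\rangle$. We use two invariants of $g$. The first is its \emph{Jordan type}, the list $(a_1,\dots,a_r)$ of the sizes of the Jordan blocks of $g$ on the cotangent space. The second is the length
\[
\mu(g)=\dim_k R/(gx_1-x_1,\dots,gx_n-x_n)
\]
of the fixed scheme. If $\mu(g)$ is finite and $n\geq 2$, we call $R^G$ an \emph{isolated $\Z/p$-quotient singularity}.

\begin{thm}[Proposition \ref{prop:bezout}, Theorem \ref{thm:criterion}]
\label{thm:introA}
Assume that $n\geq 2$ and that $\mu(g)$ is finite. Then
\[
\mu(g)\geq\prod_{j=1}^r\frac{p+a_j+1}{p-a_j+1}\;,
\]
and equality holds if and only if $R^G$ is $F$-pure.
\end{thm}

The fractions come from a weight filtration. We show that $R$ has coordinates in which a Jordan block of size $a$ carries the $a$ consecutive weights centred at $p/2$ and in which $g-1$ raises weights by at least $1$. The resulting filtration depends only on $g$, see Theorem \ref{thm:filtration}. The leading term of $g-1$ is a weighted homogeneous vector field $\partial$ with $\partial^p=0$, and we call vector fields of this shape \emph{balanced}. Equality in Theorem \ref{thm:introA} says that $\partial$ is \emph{non-degenerate}, i.e.\ vanishes only at the origin. In this case, $\partial$ determines the singularity:

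\begin{thm}[Theorem \ref{thm:classification}]
\label{thm:introB}
For each $n\geq 2$, passing to the leading term gives a bijection between the isomorphism classes of $F$-pure isolated $\Z/p$-quotient singularities of dimension $n$ and those of non-degenerate balanced vector fields in $n$ variables. Both sets are finite.
\end{thm}

In particular, these singularities have no moduli. In several cases, we can write down the finite list. Let $\mathbb{T}=\G_m^p/\G_m$, on which $\Z/p$ acts by permuting the coordinates cyclically.

\begin{thm}[Theorem \ref{thm:explicit}]
If $p\leq 3$, the $F$-pure isolated $\Z/p$-quotient singularities are the singularities of the quotients $\mathbb{T}^r/(\Z/p)$ of dimension at least $2$ at the identity. If $p\geq 5$, they have even dimension at least $p-3$. Exactly one has dimension $p-3$, namely the singularity of $M_{0,p}/(\Z/p)$ at the configuration $(0,1,\dots,p-1)$.
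\end{thm}

For $n=2$, this recovers $D_4^1$, $E_6^1$ and $E_8^1$. We also deduce that all $F$-pure isolated $\Z/p$-quotient singularities are canonical, which answers Yasuda's question for this class, see Corollary \ref{cor:canonical}. An application to Frobenius split Calabi--Yau varieties is given in Corollary \ref{cor:cy}.

The proofs rest on a weight argument. We regard functions, forms and vector fields as graded modules over $k[\partial]/(\partial^p)$. The linear part of $\partial$ bounds the weights of their non-free summands from below. If $\partial$ is non-degenerate, local duality gives a bound from above, and the two bounds coincide. Comparing $\Z/p$-actions with vector fields is a familiar idea, see \cite{PRY} for the linear case, and our filtration extends the monodromy filtration of the linear part. The linear algebra we need is a graded version of results of Green \cite{Green} and Almkvist--Fossum \cite{AF}.

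Let us also say what remains open. For $p\geq 5$ and $n>p-3$, we give examples, see Section \ref{subsect:examples}, but we do not enumerate the finite set in Theorem \ref{thm:introB}. We expect that it can be described by Lie algebras in the Verlinde category $\mathrm{Ver}_p$ studied in \cite{Ostrik}; this is neither proved nor used below. Moreover, we do not treat fixed loci of positive dimension.

\bigskip

\textbf{Outline of the paper.} Section \ref{sect:pcomplexes} contains the linear algebra. In Section \ref{sect:filtration}, we construct the weight filtration and prove the inequality for $\mu(g)$. Section \ref{sect:duality} is devoted to the duality argument. We prove the criterion for $F$-purity in Section \ref{sect:criterion} and the classification results in Section \ref{sect:classification}.

\bigskip

\textbf{Notations and conventions.} The symbols $k,R,g,G$ keep the meaning above. We put $A=R^G$ and write $\m$ and $\m_A$ for the maximal ideals of $R$ and $A$. The operator $D=g-1$ satisfies
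\[
D^p=0\;,\qquad D^{p-1}=\tr:=1+g+\dots+g^{p-1}\;,\qquad D(uv)=D(u)v+uD(v)+D(u)D(v)\;.
\]
All gradings and filtrations are indexed by $\frac12\Z$, and we call the index the \emph{weight}. The word \emph{degree} is reserved for the usual degree of a polynomial.

\section{Graded $p$-complexes}
\label{sect:pcomplexes}

\subsection{Recollections on $p$-complexes}

A \emph{$p$-complex} is a graded $k$-vector space $M$ with an endomorphism $\partial$ of weight $1$ such that $\partial^p=0$. It is a direct sum of \emph{strings}, i.e.\ subcomplexes with a homogeneous basis $v,\partial v,\dots,\partial^{b-1}v$ where $\partial^bv=0$. We call $b$ the \emph{length} of the string and the average of its weights its \emph{centre}. The number of strings of given length and centre does not depend on the decomposition. Sums of strings of length $p$ are called \emph{free}; these are both the projective and the injective objects. Strings of length less than $p$ are called \emph{short}.

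For $1\leq j\leq p-1$, put $H_j(M)=\ker\partial^j/\im\partial^{p-j}$. As is well known, see for example \cite{Kapranov}, an exact sequence $0\to M'\to M\to M''\to 0$ induces long exact sequences
\begin{equation}
\label{eq:les}
\cdots\to H_j(M')\to H_j(M)\to H_j(M'')\to H_{p-j}(M')\to H_{p-j}(M)\to\cdots\;.
\end{equation}
If $M$ is free, Schanuel's lemma gives a bijection from the short strings of $M'$ to those of $M''$, which acts on lengths and centres by
\begin{equation}
\label{eq:shift}
(b,c)\mapsto(p-b,\,c-\tfrac p2)\;.
\end{equation}

\begin{defi}
We write $M\geq c$, respectively $M\leq c$, if all short strings of $M$ have centre at least $c$, respectively at most $c$. If both hold, $M$ is \emph{centred at $c$}. We write $\nu(M)$ for the number of short strings.
\end{defi}

\begin{lem}
\label{lem:weights}
We have $M\geq c$ if and only if, for all $j$, the space $H_j(M)$ vanishes in weights less than $c+\frac{1-j}{2}$. In particular, the condition $M\geq c$ is stable under extensions. Moreover, the lowest vectors of the short strings form a basis of $H_{p-1}(M)$, and their highest vectors form a basis of $H_1(M)$.
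\end{lem}
\begin{proof}
Consider a string $v,\dots,\partial^{b-1}v$ with centre $c'$. A basis of its $H_j$ is given by the $\partial^iv$ with $\max(0,b-j)\leq i<\min(b,p-j)$. Such an $i$ is at least $\frac{b-j}2$, so the weight $c'-\frac{b-1}2+i$ of $\partial^iv$ is at least $c'+\frac{1-j}2$. If the string is short, equality holds for $j=b$ and $i=0$. This proves the first and the last claim. Stability under extensions follows from \eqref{eq:les}.
\end{proof}

Tensor products of $p$-complexes are formed using the Leibniz rule.

\begin{lem}
\label{lem:tensor}
The tensor product of a free $p$-complex with any $p$-complex is free. If $M$ and $N$ are centred at $c$ and $c'$, then $M\otimes N$ is centred at $c+c'$. Consequently, $M\geq c$ and $N\geq c'$ imply $M\otimes N\geq c+c'$.
\end{lem}
\begin{proof}
Let $J_b$ be the string of length $b$ and centre $0$. The $p$-complex $J_p\otimes J_b$ is an iterated extension of free ones, hence free.

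Next, we claim that $J_2\otimes J_b\cong J_{b+1}\oplus J_{b-1}$ for $b<p$. Identify the left-hand side with $k[s,t]/(s^2,t^b)$ and $\partial$ with $s+t$. As $\partial^b(1)=bst^{b-1}\neq 0$, there is a string of length $b+1$, and it occupies all the weights that occur. The cokernel of $\partial$ has dimension at most $2$, so the remaining $b-1$ dimensions form a single string, which again has centre $0$.

Thus, being centred at $0$ is preserved by tensoring with $J_2$. It is also preserved by passing to direct summands, and $J_b$ is a direct summand of $J_2^{\otimes(b-1)}$. Hence every $J_b\otimes J_{b'}$ is centred at $0$, which gives the lemma.
\end{proof}

\subsection{Symmetric and exterior powers}

The next statement keeps track of the weights in the periodicity theorem of \cite{AF}.

\begin{lem}
\label{lem:sym}
Let $V$ be a finite sum of strings of centre $p/2$ and of length at most $a$, where $a\leq p-1$. Then $\bigwedge^dV$ is centred at $dp/2$ and
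\[
\Sym^dV\geq\min(d,\,p-a+1)\cdot\tfrac p2\;.
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:tensor}, we may assume that $V$ is a single string $x_0,\dots,x_{a-1}$. For $d<p$, both powers are direct summands of $V^{\otimes d}$, so they are centred at $dp/2$. This settles the exterior powers, which vanish for $d\geq p$.

Let $M(d,a)$ be the part of degree $d$ of $k[x_0,\dots,x_{a-1}]/(x_0^p)$. We claim that it is free if $d+a\geq p+1$. For $a=1$, it is zero. Suppose that $a\geq2$ and $d+a=p+1$. Then $d<p$, so all short strings have the same centre. The Poincar\'e polynomial is a power of $q$ times the Gaussian binomial coefficient $\binom pd_q$, which vanishes at $q=\exp(2\pi i/p)$. At this value of $q$, a free string contributes zero, while a short string of length $b$ contributes $\sin(\pi b/p)>0$ times a common non-zero factor. So there are no short strings. The remaining cases follow by induction on $d+a$ from the sequence
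\[
0\to M(d-1,a)\xrightarrow{\;x_{a-1}\;}M(d,a)\to M(d,a-1)\to 0\;,
\]
which is an exact sequence of $p$-complexes up to shifts of the weights.

Now filter $\Sym^dV$ by the powers of $x_0^p$, which is killed by $\partial$ and has weight $(p-a+1)\frac p2$. The graded pieces are $x_0^{pm}M(d-pm,a)$. Such a piece is free unless $d-pm\leq p-a$, in which case it is centred at $m(p-a+1)\frac p2+(d-pm)\frac p2$. We conclude by Lemma \ref{lem:weights}.
\end{proof}

\section{The weight filtration}
\label{sect:filtration}

In this section, we attach a homogeneous vector field to $g$.

\begin{defi}
Let $S$ be a polynomial ring over $k$ whose variables have positive weights, and let $S_+$ be the ideal they generate. A derivation $\partial$ of $S$ of weight $1$ with $\partial^p=0$ is a \emph{balanced vector field} of \emph{type} $(a_1,\dots,a_r)$ if $V=S_+/S_+^2$ is a sum of short strings of lengths $a_1,\dots,a_r$, all with centre $p/2$. It is \emph{non-degenerate} if the origin is its only zero. An isomorphism of balanced vector fields is a graded isomorphism of $k$-algebras that respects the derivations.
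\end{defi}

The weights of the $n$ variables of a balanced vector field add up to $np/2$. We write $e$ for the operator induced by $\partial$ on $V$ and on its symmetric powers, and we put
\[
w_j=\tfrac{p-a_j+1}{2}\;.
\]
Thus, the $j$-th string has weights $w_j,\dots,w_j+a_j-1$, all of which are at least $1$.

If we assign positive weights to a system of coordinates of $R$, we obtain a filtration by the ideals $F^\lambda$ generated by the monomials of weight at least $\lambda$. It is complete, and $\gr R$ is a polynomial ring. If $DF^\lambda\subseteq F^{\lambda+1}$ for all $\lambda$, then $D$ induces a derivation $\partial$ of $\gr R$ of weight $1$ with $\partial^p=0$. If this derivation is balanced, we call $F^\bullet$ a \emph{weight filtration} for $g$ and $(\gr R,\partial)$ the \emph{leading term} of $g$.

\begin{thm}
\label{thm:filtration}
Assume that all Jordan blocks of $g$ have size less than $p$. Then $g$ has exactly one weight filtration, and the type of the leading term is the Jordan type of $g$. The assumption holds whenever $\mu(g)$ is finite.
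\end{thm}

\subsection{Good frames}

A \emph{frame} is a tuple $y_1,\dots,y_r\in\m$ such that the $D^iy_j$ with $0\leq i<a_j$ are coordinates of $R$ and $D^{a_j}y_j\in\m^2$. Frames exist by the definition of the Jordan type. The ideal of the fixed scheme is generated by the images under $D$ of any system of coordinates. If some $a_j$ equals $p$, it is therefore generated by $n-1$ elements, and $\mu(g)$ is infinite. This proves the last claim of Theorem \ref{thm:filtration}. From now on, all $a_j$ are less than $p$.

Given a frame, we assign the weight $w_j+i$ to $D^iy_j$ and let $F^\bullet$ be the resulting filtration. The frame is \emph{good} if $D^{a_j}y_j\in F^{w_j+a_j}$ for all $j$. In this case, $F^\bullet$ is a weight filtration. For any frame, $V=\m/\m^2$ is a $p$-complex as in Lemma \ref{lem:sym}, and $D$ acts on $\m^d/\m^{d+1}=\Sym^dV$ as $e$ plus terms that raise the weight by at least $2$.

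\begin{lem}
\label{lem:exist}
A good frame exists.
\end{lem}
\begin{proof}
We show by induction on $d\geq 2$ that there is a frame with
\[
f_j:=D^{a_j}y_j\in F^{w_j+a_j}+\m^d\quad\text{for all }j\;.
\]
This is clear for $d=2$. It suffices to reach $d=p$, because $\m^p\subseteq F^p$ and $w_j+a_j\leq p$.

Assume the claim for $d$. A coordinate $x$ of weight $w$ then satisfies $Dx\in F^{w+1}+\m^d$. Applying $g$ to monomials of degree at least $2$, we get
\[
D(F^\lambda\cap\m^2)\subseteq(F^{\lambda+1}\cap\m^2)+\m^{d+1}\;.
\]
Fix $j$, put $a=a_j$ and write $f_j=f'+h$ with $f'\in F^{w_j+a}\cap\m^2$ and $h\in\m^d$. From $D^{p-a}f_j=0$, we obtain $D^{p-a}h\in F^{w_j+p}+\m^{d+1}$.

Suppose that the lowest component $h_0$ of the image of $h$ in $\Sym^dV$ has weight $\lambda<w_j+a$. Then $e^{p-a}h_0=0$. We have $\Sym^dV\geq p$ by Lemma \ref{lem:sym}, and
\[
\lambda<w_j+a=p+\tfrac{1-(p-a)}2\;.
\]
So Lemma \ref{lem:weights} gives $h_0=e^au$ for a polynomial $u$ of degree $d$ and weight $\lambda-a$.

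Replace $y_j$ by $y_j-u$. The new coordinates agree with the old ones modulo $\m^d$, so the expansions of an element of $\m^2$ in the two systems agree in degrees at most $d$. In these degrees, the only effect on $f_1,\dots,f_r$ is therefore to subtract the degree $d$ part of $D^au$ from $f_j$. This removes $h_0$ and otherwise changes only terms of degree $d$ and weight greater than $\lambda$. After finitely many such steps, the claim holds for $d+1$.
\end{proof}

\begin{lem}
\label{lem:unique}
Any two good frames define the same filtration.
\end{lem}
\begin{proof}
Let $F^\bullet$ be the filtration of a good frame $(y_j)$ and let $(y'_j)$ be another good frame. By symmetry, it suffices to show that $y'_j\in F^{w_j}$. We prove by induction on $d\geq 1$ that $y'_j\in F^{w_j}+\m^d$ for all $j$, the case $d=1$ being clear.

The claim for $d$ gives $D^iy'_j\in F^{w_j+i}+\m^d$ for all $i$ and $j$. Fix $j$ and put $a=a_j$. In the second system of coordinates, $D^ay'_j$ only involves monomials of degree at least $2$ and weight at least $w_j+a$. So it lies in $F^{w_j+a}+\m^{d+1}$. Write $y'_j=z+u$ with $z\in F^{w_j}$ and $u\in\m^d$. Then $D^au\in F^{w_j+a}+\m^{d+1}$.

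Suppose that the image of $u$ in $\Sym^dV$ has a non-zero lowest component $u_0$ of weight $\lambda<w_j$. Then $e^au_0=0$. As $\Sym^dV\geq\frac p2$ and $w_j=\frac p2+\frac{1-a}2$, Lemma \ref{lem:weights} gives $u_0=e^{p-a}u_1$. But $u_1$ has weight $\lambda-(p-a)<0$, so it vanishes. This contradiction proves the claim for $d+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filtration}]
By the two lemmas, it remains to show that any weight filtration $F^\bullet$ comes from a good frame. Let $(a_j)$ now denote the type of its leading term, and lift the lowest vector of the $j$-th string to $y_j\in F^{w_j}$. The image of $D^{a_j}y_j$ in $\m/\m^2$ lies in filtration greater than $w_j+a_j$.

The map $e^{a_j}$ is surjective onto the part of $V$ of any weight $\lambda>w_j+a_j$. Indeed, in a string of length $b$, a vector of this weight has the form $e^iv$ with $b>i>\frac{a_j+b}2$, and so $i>a_j$. We may therefore change $y_j$ by an element of filtration greater than $w_j$ to achieve $D^{a_j}y_j\in\m^2$.

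The leading forms of the $D^iy_j$ with $i<a_j$ generate $\gr R$, so these elements are coordinates which define $F^\bullet$. Hence $(a_j)$ is the Jordan type of $g$ and $(y_j)$ is a good frame.
\end{proof}

\subsection{The length of the fixed scheme}

From now on, $x_1,\dots,x_n$ are coordinates that define the weight filtration, and we use the same letters for their leading forms. We write $\wt$ for the corresponding valuation of the fraction field of $R$.

\begin{prop}
\label{prop:bezout}
If $\mu(g)$ is finite, then $\mu(g)\geq\prod_j\frac{p+a_j+1}{p-a_j+1}$. Equality holds if and only if the leading term of $g$ is non-degenerate.
\end{prop}
\begin{proof}
Put $m_i=2\wt(x_i)$. The product in the statement equals $\prod_i\frac{m_i+2}{m_i}$, as the latter telescopes along each string. The substitution $x_i=z_i^{m_i}$ makes $k[[z_1,\dots,z_n]]$ a free $R$-module of rank $\prod m_i$, and $Dx_i$ has order at least $m_i+2$ in the $z$'s. Let $N$ be a common multiple of the $m_i+2$. The ideal generated by the $(Dx_i)^{N/(m_i+2)}$ lies in $(z)^N$ and has multiplicity
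\[
\mu(g)\,N^n\prod_i\frac{m_i}{m_i+2}\;.
\]
This is at least the multiplicity $N^n$ of $(z)^N$. By the theorem of Rees \cite{Rees}, equality holds if and only if the ideal is a reduction of $(z)^N$, i.e.\ if and only if the degree $N$ parts of its generators have no common zero besides the origin. These parts are powers of the polynomials $(\partial x_i)(z_1^{m_1},\dots,z_n^{m_n})$, so the claim follows.
\end{proof}

\section{Duality for non-degenerate vector fields}
\label{sect:duality}

In this section, $(S,\partial)$ is a non-degenerate balanced vector field in variables $x_1,\dots,x_n$. The modules $\Omega^i$ of differential forms are $p$-complexes via the Lie derivative, and the module $\Theta$ of derivations of $S$ is one via $\ad(\partial)$. We put $dx=dx_1\wedge\dots\wedge dx_n$, which has weight $np/2$. Our goal is the following:

\begin{thm}
\label{thm:centred}
The $p$-complex $\Omega^i$ is centred at $ip/2$, and $\Theta$ is centred at $-p/2$. Moreover:
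\begin{enumerate}[label=(\roman*)]
\item The $p$-complex $S_+$ is free.
\item The form $dx$ is killed by $\partial$. If $p$ is odd, then $n$ is even.
\item All $H_j(\Theta)$ vanish in non-negative weights.
\end{enumerate}
\end{thm}

\subsection{The two bounds}

A \emph{$\partial$-module} is a graded free $S$-module $M$ of finite rank with a structure of $p$-complex that satisfies the Leibniz rule. We put $\overline M=M/S_+M$. The dual $M^\dagger=\Hom_S(M,\Omega^n)$ is again a $\partial$-module.

\begin{lem}
\label{lem:lower}
If $\overline M\geq c$, then $M\geq c$ and $S_+M\geq c+\frac p2$.
\end{lem}
\begin{proof}
The filtration by the subcomplexes $S_+^dM$ is finite in each weight and has graded pieces $\Sym^dV\otimes\overline M$. Now apply Lemmas \ref{lem:weights}, \ref{lem:tensor} and \ref{lem:sym}.
\end{proof}

\begin{prop}
\label{prop:duality}
There is a bijection from the short strings of $M$ to those of $M^\dagger$ that takes the centre $c$ to $\frac{np}2-c$. It takes the length $b$ to $b$ if $n$ is even and to $p-b$ if $n$ is odd.
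\end{prop}
\begin{proof}
Let $B$ be the localisation of $S$ at a non-empty set of variables. We first show that $M\otimes_SB$ is free as a $p$-complex. Let $\mathfrak n$ be a maximal ideal of $B$. By non-degeneracy, some $\partial x_i$ is not in $\mathfrak n$. If $\alpha\in k$ is the value of $x_i$ at $\mathfrak n$, then
\[
\partial^{p-1}\big((x_i-\alpha)^{p-1}\big)\equiv(p-1)!\,(\partial x_i)^{p-1}\not\equiv0\pmod{\mathfrak n}\;.
\]
Now $\partial^{p-1}(B)$ is an ideal of the subring $\ker\partial$, over which $B$ is integral. So it is the unit ideal, say $\partial^{p-1}z=1$. Any $m\in M\otimes_SB$ with $\partial m=0$ equals $\partial^{p-1}(zm)$. Thus, $H_1(M\otimes_SB)=0$, and there are no short strings.

In the exact \v Cech complex
\[
0\to M\to\bigoplus_iM[\tfrac1{x_i}]\to\dots\to M[\tfrac1{x_1\cdots x_n}]\to H^n_{S_+}(M)\to0\;,
\]
the $n$ middle terms are therefore free. By \eqref{eq:shift}, the short strings of $H^n_{S_+}(M)$ arise from those of $M$ by lowering the centres by $np/2$ and changing the lengths as in the statement.

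Taking the coefficient of $dx/(x_1\cdots x_n)$ gives a pairing between $M^\dagger$ and $H^n_{S_+}(M)$ which is perfect in opposite weights. The Lie derivative of a top form is exact, so its coefficient of $dx/(x_1\cdots x_n)$ vanishes. Hence the two $p$-complexes are dual to each other. Duality preserves lengths and changes the sign of centres.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:centred}]
Suppose that $\overline M$ is centred at $c$. Then $\overline{M^\dagger}$ is centred at $\frac{np}2-c$. Lemma \ref{lem:lower} gives $M\geq c$ and $M^\dagger\geq\frac{np}2-c$. By Proposition \ref{prop:duality}, the latter means that $M\leq c$. So $M$ is centred at $c$. This applies to $\overline{\Omega^i}=\bigwedge^iV$ by Lemma \ref{lem:sym}, and to $\overline\Theta=V^*$.

We have $S=k\oplus S_+$ with $S\leq 0$ and $S_+\geq\frac p2$, which gives (i). Hence $\Omega^n=S^\dagger$ has exactly one short string. Its centre is $np/2$, and its length is $1$ if $n$ is even and $p-1$ if $n$ is odd. The lowest weight of $\Omega^n$ is $np/2$, and the corresponding part is spanned by $dx$. So the string is $k\cdot dx$, which gives (ii). Finally, a short string of centre $-p/2$ lies in weights at most $-1$, which gives (iii).
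\end{proof}

\section{A numerical criterion for $F$-purity}
\label{sect:criterion}

In this section, we assume that $n\geq2$ and that $\mu(g)$ is finite. Let $\omega=\Omega^n_{R/k}$. Together with Proposition \ref{prop:bezout}, the following result proves Theorem \ref{thm:introA}:

\begin{thm}
\label{thm:criterion}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item The ring $A=R^G$ is $F$-pure.
\item We have $\tr(R)=\m_A$, and the $R$-module $\omega$ has a $G$-invariant generator.
\item The leading term of $g$ is non-degenerate.
\end{enumerate}
\end{thm}

\subsection{Recollections on residues and Tate cohomology}

The Tate cohomology of a $k[G]$-module is $\ker D/\im D^{p-1}$ in even degrees and $\ker D^{p-1}/\im D$ in odd degrees. The module is free if and only if $\Hh^0$ vanishes. As $G$ acts freely on the punctured spectrum of $R$, the trace $R[\frac1f]\to A[\frac1f]$ is surjective for every $f\in\m_A$. Hence every equivariant $R[\frac1f]$-module is free over $k[G]$, and the ideal $\tr(R)\subseteq\m_A$ is $\m_A$-primary.

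The norms $N_i=\prod_{j=0}^{p-1}g^j(x_i)$ have leading forms $x_i^p$, so they form an invariant system of parameters. Consider their \v Cech complex
\begin{equation}
\label{eq:cech}
0\to R=K^0\xrightarrow{\delta}K^1\xrightarrow{\delta}\dots\xrightarrow{\delta}K^n\to H^n_\m(R)\to0\;.
\end{equation}
It is exact and equivariant. Tensoring it with $\omega$, we obtain connecting isomorphisms
\begin{equation}
\label{eq:tate}
\Hh^i(G,H^n_\m(\omega))\cong\Hh^{i+n}(G,\omega)\;.
\end{equation}
The class $\zeta=[dx/(x_1\cdots x_n)]$ spans the socle of $H^n_\m(\omega)$, so it is invariant. The residue map $\Res\colon H^n_\m(\omega)\to k$ does not depend on the coordinates, see \cite[III.9]{Hartshorne}, and sends $\zeta$ to $1$. So $k\zeta$ is an equivariant direct summand, and $\zeta$ defines a non-zero Tate class in every degree.

We also use the Cartier operator $C\colon F_*\omega\to\omega$, see \cite[\S1.3]{BK}. It commutes with automorphisms and with localisation, and the induced operator on $H^n_\m(\omega)$ fixes $\zeta$. Given a generator $\eta_0$ of $\omega$, every $R$-linear map $\sigma\colon F_*R\to R$ satisfies $\sigma(u)\eta_0=C(uh_0\eta_0)$ for a unique $h_0\in R$.

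\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(i) $\Rightarrow$ (ii): The map $\Spec R\to\Spec A$ is \'etale away from the closed point, and $n\geq2$. So a Frobenius splitting of $A$ pulls back to an equivariant splitting $\sigma$ of $R$. As in \cite{ST}, we use that $\sigma$ commutes with the trace. If $u\in\m_A$, then $u^{p^m}\in\tr(R)$ for large $m$, and hence $u=\sigma^m(u^{p^m})\in\tr(R)$. This shows that $\tr(R)=\m_A$.

By \eqref{eq:tate}, there is an invariant form $\eta\in\omega$ that is not a trace. Write $\eta=v\eta_0$. Then $h=h_0v^{p-1}$ is the unique element with $\sigma(u)\eta=C(uh\eta)$ for all $u$, so it is invariant. Suppose that $v\in\m$. Then $h\in\m_A$, say $h=\tr(h')$, and
\[
\eta=C(h\eta)=\tr\big(C(h'\eta)\big)\;,
\]
a contradiction. So $\eta$ generates $\omega$.

\medskip

In the next two steps, we assume (ii) and let $\eta$ be an invariant generator. Since $\tr(\m)=\tr(R)=\m^G$, the $k[G]$-module $\m$ is free. Therefore,
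\begin{equation}
\label{eq:fibre}
\Hh^i(G,\omega)\cong\Hh^i(G,R)\cong\Hh^i(G,R/\m)=k\quad\text{for all }i\;.
\end{equation}

(ii) $\Rightarrow$ (i): The isomorphisms \eqref{eq:tate} commute with $C$, and $C$ fixes $\zeta$. So $C$ is non-zero on $\Hh^0(G,\omega)$, which is spanned by $\eta$. This means that $C(\eta)=h\eta$ for a unit $h$ of $A$. The map $u\mapsto C(u\eta)/(h\eta)$ is then an equivariant Frobenius splitting of $R$, and it restricts to one of $A$.

\medskip

(ii) $\Rightarrow$ (iii): Filter the terms $K^i$ of \eqref{eq:cech} by $\wt$. The associated graded complex is the \v Cech complex of $S=\gr R$ for $x_1^p,\dots,x_n^p$, which is exact in degrees less than $n$. It follows that a coboundary of weight at least $\lambda$ has a primitive of weight at least $\lambda$. Indeed, the leading form of a primitive of smaller weight is a cocycle, so we can raise the weight by subtracting a coboundary, and finitely many such steps suffice.

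Use $\eta$ to identify $\omega$ with $R$. Then $c_n=1/(x_1\cdots x_n)\in K^n$ represents a non-zero multiple of $\zeta$ and has weight $-np/2$. Put $\varepsilon_i=p-1$ if $n-i$ is even and $\varepsilon_i=1$ otherwise. By descending induction, we find $c_{i-1}\in K^{i-1}$ with
\[
\delta c_{i-1}=D^{\varepsilon_i}c_i\;,\qquad\wt(c_{i-1})\geq\wt(c_i)+\varepsilon_i\qquad(1\leq i\leq n)\;.
\]
Here, $D^{\varepsilon_n}c_n$ is a coboundary because $\zeta$ is invariant. For $i<n$, the element $D^{\varepsilon_i}c_i$ is a cocycle because $\varepsilon_i+\varepsilon_{i+1}=p$.

By construction, $c_0\in R$ represents the image of a non-zero class under \eqref{eq:tate}. So $c_0$ is a unit by \eqref{eq:fibre}. On the other hand, $\varepsilon_1+\dots+\varepsilon_n\geq np/2$, and hence $\wt(c_1)\geq-\varepsilon_1$. Thus, the $i$-th component $z_i\in R[1/N_i]$ of $c_1$ satisfies $D^{\varepsilon_1}z_i=c_0$ and $\wt(z_i)\geq-\varepsilon_1$. Let $\bar z_i\in S[1/x_i]$ be its class in weight $-\varepsilon_1$. Then $\partial^{\varepsilon_1}\bar z_i$ is a non-zero constant, so $\partial$ has no zero at which $x_i\neq0$. As $i$ is arbitrary, $\partial$ is non-degenerate.

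\medskip

(iii) $\Rightarrow$ (ii): By Theorem \ref{thm:centred}, the $p$-complex $\gr\m=S_+$ is free. So the leading form of an invariant element of $\m$ lies in the image of $\partial^{p-1}$. Successive approximation gives
\begin{equation}
\label{eq:strict}
\m_A\cap F^\lambda\subseteq\tr(F^{\lambda-p+1})\quad\text{for all }\lambda\;,
\end{equation}
and in particular $\tr(R)=\m_A$.

Filter $\omega$ by giving $dx$ the weight $np/2$. The $(i,l)$-entry of the Jacobian matrix of $(Dx_1,\dots,Dx_n)$ has weight at least $\wt(x_i)+1-\wt(x_l)$. Hence $g(dx)/dx$ is congruent modulo $F^2$ to $1$ plus the trace of this matrix. So $D$ raises weights on $\omega$ by $1$ and induces the Lie derivative along $\partial$ on $\gr\omega=\Omega^n$. By Theorem \ref{thm:centred}, the $p$-complex $\gr(\m\omega)=S_+dx$ is free. Successive approximation now gives $\ker D^{p-1}=\im D$ on $\m\omega$. Thus, $D(dx)=D(u\,dx)$ for some $u\in\m$, and $(1-u)\,dx$ is an invariant generator.
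\end{proof}

\subsection{Two consequences}

An isolated $\Z/p$-quotient singularity of dimension at least $3$ is never Cohen--Macaulay, see \cite{Fogarty}. Nevertheless, the $F$-pure ones are mild from the point of view of birational geometry:

\begin{cor}
\label{cor:canonical}
If $A$ is $F$-pure, then its canonical module is free and $\Spec A$ is canonical.
\end{cor}
\begin{proof}
The canonical module is $\omega^G$, which is free by Theorem \ref{thm:criterion}. So discrepancies are integers, and it suffices to show that every divisor $E$ over the closed point has log discrepancy $\ell(E)>0$.

Let $v$ be the normalised valuation of a divisor $E'$ over $\Spec R$ that lies above $E$. Let $\rho$ be the ramification index and $d$ the valuation of the different. Then
\[
\rho\,\ell(E)=\ell(E')-(d-\rho+1)\;.
\]
Put $\tau=\min_iv(x_i)/\wt(x_i)>0$, so that $v\geq\tau\wt$ on $R$. The coordinate hyperplanes form a log canonical boundary, so $\ell(E')\geq\sum_iv(x_i)\geq\tau np/2$. If $G$ does not preserve $v$, then $\rho=1$ and $d=0$, and we are done.

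Otherwise, choose $i$ with $v(x_i)=\tau\wt(x_i)$. As $v(g^jx_i-x_i)>v(x_i)$ for all $j$, we have $v(N_i)=\tau\wt(N_i)$. By \eqref{eq:strict}, we can write $N_i=\tr(z')$ with $\wt(z')\geq\wt(N_i)-p+1$. Then $z=z'/N_i$ has trace $1$ and $v(z)\geq-\tau(p-1)$. By the definition of the different, an element of trace $1$ has valuation at most $\rho-d-1$. So $d-\rho+1\leq\tau(p-1)$, and
\[
\rho\,\ell(E)\geq\tau\big(\tfrac{np}2-p+1\big)>0\;.\qedhere
\]
\end{proof}

The next statement extends to all dimensions what is known for ordinary K3 surfaces from \cite{DK} and \cite{Matsumoto}.

\begin{cor}
\label{cor:cy}
Let $X$ be a Frobenius split smooth projective variety of dimension $n\geq2$ with $\omega_X\cong\mathcal O_X$ and $H^i(X,\mathcal O_X)=0$ for $0<i<n$. Let $g$ be an automorphism of order $p$ whose fixed locus is finite and non-empty. Then $g$ has exactly two fixed points, and equality holds in Theorem \ref{thm:introA} at both.
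\end{cor}
\begin{proof}
We have $\Hom(F_*\mathcal O_X,\mathcal O_X)=H^0(X,\omega_X^{1-p})=k$, so the splitting is unique and hence equivariant. Therefore, $X/G$ is $F$-pure and the second claim follows.

For $m>n$, we compute $H^m([X/G],\mathcal O)$ in two ways. By \eqref{eq:fibre} and the Leray spectral sequence for $[X/G]\to X/G$, its dimension is the number of fixed points. The spectral sequence starting from $H^a(G,H^b(X,\mathcal O_X))$ has two rows, and it degenerates because a fixed point splits off the bottom row. So the dimension is $2$.
\end{proof}

\section{Classifying the $F$-pure quotients}
\label{sect:classification}

In this final section, we prove the following two results:

\begin{thm}
\label{thm:classification}
For $n\geq2$, the leading term induces a bijection from the isomorphism classes of $F$-pure isolated $\Z/p$-quotient singularities of dimension $n$ to those of non-degenerate balanced vector fields in $n$ variables. There are only finitely many such classes.
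\end{thm}

\begin{thm}
\label{thm:explicit}
Let $R^G$ be an $F$-pure isolated $\Z/p$-quotient singularity.
\begin{enumerate}[label=(\roman*)]
\item If $p$ is odd, then $n$ is even.
\item If all $r$ Jordan blocks have size $p-1$, the action is isomorphic to the one on the completion of $\mathbb T^r$ at the identity. This is always the case if $p\leq3$.
\item If $p\geq5$, some Jordan block has size at least $p-3$. If moreover $n=p-3$, the action is isomorphic to the one on the completion of $M_{0,p}$ at $(0,1,\dots,p-1)$.
\end{enumerate}
Conversely, the actions in (ii) and (iii) have $F$-pure quotients.
\end{thm}

\subsection{Rigidity and finiteness}

We use the following identity for operators in characteristic $p$:
\begin{equation}
\label{eq:ad}
\sum_{i=0}^{p-1}\partial^i\theta\,\partial^{p-1-i}=\ad(\partial)^{p-1}(\theta)\;.
\end{equation}
Note also that if two filtered automorphisms of $R$ act trivially on $\gr R$, then the leading part of their difference is a derivation.

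\begin{proof}[Proof of Theorem \ref{thm:classification}]
We first check that the map is well defined. By purity of the branch locus, the punctured spectrum of $R$ is the universal cover of that of $A$. So $A$ determines $G$ up to conjugacy. Another generator $g^i$ has the same weight filtration and has leading term $i\partial$. This is isomorphic to $\partial$, as one sees by rescaling each weight space. The leading term is non-degenerate by Theorem \ref{thm:criterion}.

For injectivity, let $g$ and $g'$ have isomorphic non-degenerate leading terms. Lifting the isomorphism to $R$, we may assume that they have the same weight filtration and the same leading term $\partial$. Suppose that $g'-g$ raises weights by at least $1+\lambda$, where $\lambda>0$, and let $\theta\in\Theta$ be the induced derivation of weight $1+\lambda$. Since $(g'-1)^p=(g-1)^p=0$, identity \eqref{eq:ad} gives $\ad(\partial)^{p-1}\theta=0$. By Theorem \ref{thm:centred}(iii), we have $\theta=[\partial,\xi]$ for some $\xi$ of weight $\lambda$. Let $h$ be the automorphism $x_i\mapsto x_i+\xi(x_i)$. Then
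\[
h^{-1}gh-g=h^{-1}[g-1,h-1]
\]
has leading part $\theta$, so $g'-h^{-1}gh$ raises weights by more than $1+\lambda$. We iterate this. The product of the automorphisms $h$ converges and conjugates $g$ to $g'$.

For surjectivity, let $(S,\partial)$ be non-degenerate and let $R$ be the completion of $S$. Start with the automorphism $g\colon x_i\mapsto x_i+\partial x_i$, which need not have order $p$. As $\partial^p=0$, the operator $g^p-1=(g-1)^p$ raises weights by at least $p+\lambda$ for some $\lambda>0$. The induced derivation $\theta$ of weight $p+\lambda$ commutes with $\partial$. By Theorem \ref{thm:centred}(iii), we have $\theta=\ad(\partial)^{p-1}\xi$ for some $\xi$ of weight $1+\lambda$. Replace $g$ by $x_i\mapsto g(x_i)-\xi(x_i)$. By \eqref{eq:ad}, the operator $g^p-1$ now raises weights by more than $p+\lambda$. In the limit, we obtain an automorphism of order $p$ with leading term $\partial$. Its fixed scheme is finite since the $\partial x_i$ generate an $S_+$-primary ideal, and its quotient is $F$-pure by Theorem \ref{thm:criterion}.

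For finiteness, note that there are finitely many types for given $n$, so we may fix the graded ring $S$. Let $Y$ be the scheme of derivations of weight $1$ whose $p$-th power vanishes. It is of finite type. The group $H$ of graded automorphisms of $S$ acts on $Y$. This group is smooth, being open in an affine space, and its Lie algebra is the weight $0$ part of $\Theta$. Let $\partial\in Y$ be balanced and non-degenerate. By \eqref{eq:ad}, the tangent space of $Y$ at $\partial$ is the kernel of $\ad(\partial)^{p-1}$ in weight $1$. By Theorem \ref{thm:centred}(iii), this is the image of the differential of the orbit map. So the orbit of $\partial$ is open in $Y$. A noetherian space contains only finitely many pairwise disjoint non-empty open subsets, and we are done.
\end{proof}

\subsection{Examples}
\label{subsect:examples}

Both sides of the inequality in Proposition \ref{prop:bezout} are multiplicative for diagonal actions on products. So equality holds for a product if and only if it holds for each factor.

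\begin{ex}
\label{ex:grass}
Let $1\leq m\leq p/2$ and let $G$ act on the Grassmannian $\Gr(m,p)$ of $m$-planes in the regular representation. The only fixed point is the unique submodule of dimension $m$. As $g$ lies in the connected group $\mathrm{GL}_p$, its graph is algebraically equivalent to the diagonal. So $\mu(g)$ is the Euler characteristic $\binom pm$. The tangent space is a tensor product of Jordan blocks of sizes $m$ and $p-m$, so its Jordan type is $(p-1,p-3,\dots,p-2m+1)$ by \cite{Green}. The lower bound equals
\[
\prod_{d=1}^m\frac{p-d+1}{d}=\binom pm\;.
\]
Hence the leading term is non-degenerate. For $m=1$, the fixed point is the identity of $\mathbb T\subseteq\mathbb P^{p-1}$. So the action on $\mathbb T^r$ has a non-degenerate leading term of type $(p-1,\dots,p-1)$.
\end{ex}

\begin{ex}
\label{ex:m0p}
Let $p\geq5$ and $m=2$. The fixed plane is spanned by $(1)_{i\in\Z/p}$ and $(i)_{i\in\Z/p}$. It lies in the open subset $U$ on which all Pl\"ucker coordinates $\Delta_{ij}$ are non-zero, and $U$ is a $\mathbb T$-torsor over $M_{0,p}$. The map $(\Delta_{i,i+1})_i\colon U\to\mathbb T$ is $G$-equivariant. It is also equivariant for the endomorphism $(t_i)\mapsto(t_it_{i+1})$ of $\mathbb T$, which is an automorphism because $1+\zeta_p$ is a unit of $\Z[\zeta_p]$. So $U\cong M_{0,p}\times\mathbb T$ equivariantly for $G$. Thus, the action on $M_{0,p}$ at $(0,1,\dots,p-1)$ has a non-degenerate leading term of type $(p-3)$.
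\end{ex}

\subsection{Proof of the explicit classification}

\begin{lem}
\label{lem:torus}
Let $(S,\partial)$ be non-degenerate of type $(p-1,\dots,p-1)$. Then the weight $1$ part of $S$ has a basis $y_1,\dots,y_r$ with $\partial^{p-1}y_j=y_j^p$.
\end{lem}
\begin{proof}
We count short strings. Contraction with $\partial$ commutes with the Lie derivative and makes $\Omega^\bullet$ into the Koszul resolution of $S/(\partial x_1,\dots,\partial x_n)$. This ring is a weighted complete intersection of length $p^r$ on which $\partial$ acts as zero. By \eqref{eq:les} and Lemma \ref{lem:weights}, we get
\begin{equation}
\label{eq:count}
p^r\leq\sum_i\nu(\Omega^i)\;.
\end{equation}

By Theorem \ref{thm:centred}, the space $H_{p-1}(\Omega^i)$ lies in weights at most $ip/2$. By Lemmas \ref{lem:lower} and \ref{lem:weights}, the space $H_{p-1}(S_+\Omega^i)$ lies in weights at least $ip/2+1$. So
\begin{equation}
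\label{eq:inj}
H_{p-1}(\Omega^i)\to H_{p-1}\big(\textstyle\bigwedge^iV\big)
\end{equation}
is injective.

We claim that $\sum_i\nu(\bigwedge^iV)=p^r$. For $1\leq i\leq p-1$, there is an exact sequence
\[
\textstyle 0\to\bigwedge^{i-1}J_{p-1}\to\bigwedge^iJ_p\to\bigwedge^iJ_{p-1}\to0
\]
up to shifts of the weights. Its middle term is a direct summand of $J_p^{\otimes i}$, hence free. Tensoring with any $p$-complex $M$ and using \eqref{eq:shift}, we get $\nu(\bigwedge^iJ_{p-1}\otimes M)=\nu(M)$ for $0\leq i\leq p-1$. The claim follows by induction on $r$.

By \eqref{eq:count}, all the maps \eqref{eq:inj} are therefore bijective. Let $y_1,\dots,y_r$ be a basis of the weight $1$ part of $S$. The $dy_j$ form a basis of the weight $1$ part of $\Omega^1$, so surjectivity for $i=1$ gives $d(\partial^{p-1}y_j)=0$. Hence $\partial^{p-1}y_j$ is a $p$-th power of weight $p$, say $\sum_lc_{jl}y_l^p$. The matrix $(c_{jl})$ is invertible by non-degeneracy. By Lang's theorem, a linear change of the $y_j$ turns it into the identity.
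\end{proof}

\begin{lem}
\label{lem:three}
If $p=3$, a non-degenerate balanced vector field has type $(2,\dots,2)$.
\end{lem}
\begin{proof}
The variables are $y_j$ of weight $1$, $\partial y_j$ of weight $2$ and a column $z$ of variables of weight $\frac32$. We must show that $z$ is empty. For weight reasons, $\partial z=Pz$ with $P=\sum_jy_jP_j$ for constant matrices $P_j$. So $\partial$ induces a non-degenerate vector field on $S/(z)$. By Lemma \ref{lem:torus}, we may assume that
\[
\partial^2y_j=y_j^3+q_j(z)
\]
for quadratic forms $q_j$. Now
\[
0=\partial^3z=\big(\partial^2P+2(\partial P)P+P\,\partial P+P^3\big)z\;.
\]
The terms involving the $\partial y_j$ show that the $P_j$ commute. The terms that are cubic in $y$ then show that $P_j^3=-P_j$. So the $P_j$ are simultaneously diagonalisable.

The equation $\partial^3y_j=0$ says that the derivative of $q_j$ at $z$ in the direction $P_lz$ vanishes for all $l$. If $z_0$ is a common eigenvector with some eigenvalue $\alpha\neq0$, this gives $2\alpha q_j(z_0)=0$ for all $j$. Then $\partial$ vanishes at the point $(0,0,z_0)$, which is impossible. So all $P_j$ vanish and $\partial z=0$. But the $n$ components of a non-degenerate vector field are all non-zero, so $z$ is empty.
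\end{proof}

\begin{lem}
\label{lem:minimal}
If $p\geq5$, there is at most one non-degenerate balanced vector field of type $(p-3)$ up to isomorphism.
\end{lem}
\begin{proof}
We may take the variables to be $y,\partial y,\dots,\partial^{p-4}y$, with $y$ of weight $2$. The vector field is determined by the polynomial $f=\partial^{p-3}y\in S_+^2$, which has weight $p-1$ and satisfies $\partial^3f=0$.

We first show that $f$ is determined by its quadratic part $f_2$. Suppose that two solutions first differ in degree $d\geq3$, by a term $h$. Comparing the degree $d$ parts of their equations gives $e^3h=0$. As $\Sym^dV\geq\frac{3p}2$ by Lemma \ref{lem:sym}, Lemma \ref{lem:weights} gives $h=e^{p-3}u$. Here, $u$ has weight $2$ and degree $d$, so $u=0$. In particular, $f_2=0$ would force $f=0$, which is excluded by non-degeneracy.

Next, we show that the equation $e^3f_2=0$ determines $f_2$ up to a scalar. Identify $V\otimes V$ with $k[s,t]/(s^{p-3},t^{p-3})$ and $e$ with $s+t$. Then $f_2$ corresponds to a form $Q$ of degree $p-5$ such that
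\[
(s+t)^3Q=\sum_{i\in\{0,1,p-3,p-2\}}c_is^it^{p-2-i}
\]
in $k[s,t]$. Vanishing to order $3$ at $(s,t)=(-1,1)$ gives $\sum_i(-1)^ic_i\,i^l=0$ for $l=0,1,2$. The four exponents are distinct modulo $p$, so this Vandermonde system has a one-dimensional space of solutions. Finally, rescaling $y$ multiplies $f_2$ by an arbitrary non-zero scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
By Theorem \ref{thm:criterion}, the leading term $\partial$ is non-degenerate, and by the proof of Theorem \ref{thm:classification}, it determines the action up to conjugacy. Part (i) is Theorem \ref{thm:centred}(ii). Part (ii) follows from Lemmas \ref{lem:torus} and \ref{lem:three} together with Example \ref{ex:grass}; note that for $p=2$, all blocks have size $1$ by Theorem \ref{thm:filtration}.

For (iii), observe that $\partial\in\Theta$ has weight $1$ and is killed by $\ad(\partial)$. By Theorem \ref{thm:centred}(iii), we have $\partial=\ad(\partial)^{p-1}\xi$ for a derivation $\xi\neq0$ of weight $2-p$. So some variable has weight at least $p-2$. The highest weight in a block of size $a$ is $\frac{p+a-1}2$, and hence some block has size at least $p-3$. The case $n=p-3$ now follows from Lemma \ref{lem:minimal} and Example \ref{ex:m0p}. The converse follows from the two examples and Theorem \ref{thm:criterion}.
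\end{proof}

\end{document}
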